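\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HM}{\widehat{\mathcal{M}}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A converse to the twisted Bakry-\'Emery criterion]{A converse to the twisted Bakry-\'Emery criterion and applications to functional inequalities}
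\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Huguet's generalized Brascamp-Lieb inequality on manifolds and prove a converse: for every smooth log-concave probability on $\R^n$, some twist certifies at least half of the spectral gap. We also show that the exact formula of Chen and Wang fails for this criterion in every dimension $n\geq2$, and that the factor $1/2$ is optimal in the general form of the converse. Two examples on surfaces are treated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how much of the spectral gap of a reversible diffusion can be recovered by twisting the Bakry-\'Emery criterion. The diffusion lives on a complete connected Riemannian manifold $M$ of dimension $n$ and has generator
\[
Lf=\Delta f-\langle\nabla V,\nabla f\rangle .
\]
The potential $V$ is smooth and $\mu=e^{-V}\mathrm{vol}$ is a probability. The criterion of \cite{BE} bounds the spectral gap $\lambda_1$ from below by the infimum of the eigenvalues of $\MM=\Ric+\nabla^2V$. Twisting replaces $\MM$ by a potential that depends on a free parameter.

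On the real line, optimizing this parameter gives exactly $\lambda_1$: this is the formula of Chen and Wang \cite{CW}. Arnaudon, Bonnefont and Joulin \cite{ABJ} extended the lower bound to $\R^n$, for matrix weights subject to a symmetry condition. Huguet \cite[Theorems 7.1--7.3]{Hug} extended it to manifolds and to all sections $B$ of $\GL(TM)$, with a correction term and a boundedness assumption. Higher eigenvalues are studied in \cite{BJ1}, convex bodies in \cite{BJ2}, and variable scalar curvature bounds in \cite{CFG}. The appendix of \cite{BJ2} discusses, for the Euclidean ball, whether the method may be optimal. These works give sufficient conditions. We know of no general converse in dimension $n\geq2$.

We twist the connection, by a $1$-form $S$ with values in the symmetric endomorphisms. This gives two potentials $\MM_S\leq\HM_S$, and every weight of \cite{Hug} is of the form $\MM_S$. The Brascamp-Lieb inequality holds with $\HM_S$, under no assumption but its positivity. Write $\rho^*$ and $\hat\rho$ for the best lower bounds on $\lambda_1$ that $\MM_S$ and $\HM_S$ can give. Our main result is that, for every convex $V$ on $\R^n$,
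\begin{equation}\label{E1.1}
\tfrac12\lambda_1\leq\rho^*\leq\hat\rho\leq\lambda_1 .
\end{equation}
So the formula of Chen and Wang survives in every dimension, up to a factor $2$. The same construction gives a Riemannian metric in which the diffusion contracts in mean square at rate $\lambda_1$, and this rate is optimal. Criteria for contraction in a given metric can be found in \cite{PS,Wu}; our point is the existence of a metric with this rate.

One would like equality in \eqref{E1.1}. It is false: for $n\geq2$, a radial uniformly log-concave measure satisfies $\hat\rho=\lambda_1$ only if it is Gaussian. Moreover, \eqref{E1.1} follows from a converse valid for all potentials and all Hardy-type inequalities on $1$-forms, and there the factor $1/2$ is the best possible. We do not determine the best constant in \eqref{E1.1} itself. Nor do we know whether \eqref{E1.1} holds for the smaller class of twists of \cite{Hug}.

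The paper is arranged as follows. Section \ref{S2} fixes the notation and removes the assumption from the intertwining relation. Section \ref{S3} introduces twisted connections and proves the Brascamp-Lieb inequality. In Section \ref{S4}, we construct twists on any manifold from a Schr\"odinger operator acting on symmetric tensors. Section \ref{S5} contains the main result, Theorem \ref{main}, and Section \ref{S6} the three statements on optimality. In Section \ref{S7}, we return to two examples of \cite{Hug}. For the first, $\HM_S$ does strictly better than every twist $B$. For the second, left open there, we obtain a positive twisted potential.

\section{Deformed parallel translation and intertwining}\label{S2}

Vectors and $1$-forms are identified, $(e_i)$ is a local orthonormal frame and $\nabla_i=\nabla_{e_i}$. Tensors carry the Hilbert-Schmidt norm $|\cdot|$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. A \emph{symmetric field} is a smooth field of symmetric endomorphisms. Inequalities between such fields are pointwise, in the sense of quadratic forms. On tensors, $L$ stands for $\tr\nabla^2-\nabla_{\nabla V}$. The gap $\lambda_1$ is the best constant in $\lambda_1\Var_\mu(f)\leq\|df\|^2$. By completeness, there are cut-off functions $\chi_k\in\CC_c^\infty(M)$, with values in $[0,1]$, such that $\chi_k\to1$ pointwise and $\sup|d\chi_k|\to0$.

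We use the following classical facts, recalled in \cite[Sections 2 and 3]{Hug}. Let $X_t$ be the $L$-diffusion and $\BP_t$ its semigroup. The deformed parallel translation $W_t$ solves the covariant equation $D_tW_t=-\MM W_t\,dt$ along $X_t$, with $W_0=\id$. Its generator on $1$-forms is $L^W=L-\MM$, and $dL=L^Wd$. If $\delta$ is the adjoint of $d$ in $L^2(\mu)$, then $-L^W=d\delta+\delta d$. Hence, for every compactly supported $1$-form $\alpha$,
\begin{equation}\label{E2.1}
\EE(\alpha):=\int_M\big(|\nabla\alpha|^2+\langle\MM\alpha,\alpha\rangle\big)\,d\mu=\|d\alpha\|^2+\|\delta\alpha\|^2 .
\end{equation}
In particular $\EE(dg)=\|Lg\|^2$. The operators $L$ and $L^W$ are essentially self-adjoint on smooth compactly supported sections, and we set $\BQ_t=e^{tL^W}$. Finally, if $\MM$ is bounded from below, $X_t$ does not explode and
\begin{equation}\label{E2.2}
\langle d\BP_tf,v\rangle=\E\langle df,W_tv\rangle,\qquad f\in\CC_c^\infty(M).
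\end{equation}

For a section $B$ of $\GL(TM)$, the twisted semigroup of \cite{Hug} is $\BQ^B_t=(B^*)^{-1}\BQ_tB^*$. The assumption of \cite[Theorem 7.1]{Hug} can be dropped. The argument is standard (see \cite{Stri} for $V=0$).

\begin{prop}
For every $B$ and every $f\in\CC_c^\infty(M)$, we have $(B^*)^{-1}d\BP_tf=\BQ_t^B\big((B^*)^{-1}df\big)$.
\end{prop}

\begin{proof}
By conjugation, we may take $B=\id$. The map $d$ is bounded from the domain of $L$ to $L^2(\mu)$. So $u_t=d\BP_tf$ is a $\CC^1$ curve in $L^2(\mu)$, with derivative $dL\BP_tf=L^Wu_t$. By essential self-adjointness, the domain of $L^W$ consists of all $\alpha\in L^2(\mu)$ such that the distribution $L^W\alpha$ is in $L^2(\mu)$. Thus $u_t$ lies in this domain, and $u_t=\BQ_tu_0$.
\end{proof}

\section{Twisted connections and Brascamp-Lieb inequality}\label{S3}

We call \emph{twist} a smooth $1$-form $S$ with values in the symmetric endomorphisms. It defines the connection $\nabla-S$ on $1$-forms. Set $S_i=S(e_i)$ and $\dv_\mu S=\sum_i(\nabla_iS)(e_i)-S(\nabla V)$. The two potentials of $S$ are
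\[
\MM_S=\MM-\dv_\mu S-\sum_iS_i^2,\qquad \HM_S=\MM_S+T_S,
\]
where the symmetric field $T_S\geq0$ comes from the torsion of $\nabla-S$:
\[
\langle T_S\alpha,\alpha\rangle=\frac14\sum_{i,j}\big(\langle S_i\alpha,e_j\rangle-\langle S_j\alpha,e_i\rangle\big)^2 .
\]
For instance, if $S=du\otimes\id$ and $b=e^u$, then
\[
\MM_S=\MM-b^{-1}Lb\,\id,\qquad T_S=\tfrac12\big(|du|^2\id-du\otimes du\big).
\]
We define
\[
\rho^*=\sup\{\rho:\ \MM_S\geq\rho\id\text{ for some }S\},\qquad
\hat\rho=\sup\{\rho:\ \HM_S\geq\rho\id\text{ for some }S\}.
\]

Given a section $B$ of $\GL(TM)$, put $A_i=(\nabla_iB^*)(B^*)^{-1}$. The weight of \cite[Theorem 7.3]{Hug} is
\[
K_B=\big(\MM-(LB^*)(B^*)^{-1}\big)^s-\frac14\sum_i(A_i^t-A_i)^t(A_i^t-A_i),
\]
where $s$ denotes the symmetric part.

\begin{prop}\label{compare}
We have $K_B=\MM_S$ for the twist $S_i=A_i^s$.
\end{prop}

\begin{proof}
Write $A_i=S_i+R_i$ with $R_i$ skew-symmetric. From $\nabla_iB^*=A_iB^*$ we get $(LB^*)(B^*)^{-1}=\dv_\mu A+\sum_iA_i^2$. The symmetric part of this field is $\dv_\mu S+\sum_i(S_i^2+R_i^2)$. The last term of $K_B$, with its sign, equals $+\sum_iR_i^2$, so the terms $R_i^2$ cancel.
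\end{proof}

The next identity is stated for forms with values in an auxiliary bundle. This generality will provide all our upper bounds on $\rho^*$ and $\hat\rho$.

\begin{lemme}\label{key}
Let $E$ be a Euclidean vector bundle with a metric connection over an open set $U\subset M$, and let $D$ be the induced connection on $T^*U\otimes E$. Let endomorphisms act on the first factor. For every twist $S$ and every smooth compactly supported section $\alpha$ of $T^*U\otimes E$,
\[
\int\big(|D\alpha|^2+\langle\MM\alpha,\alpha\rangle\big)\,d\mu
=\int\Big(\sum_i|D_i\alpha-S_i\alpha|^2+\langle\MM_S\alpha,\alpha\rangle\Big)\,d\mu .
\]
If $(D_i\alpha)(e_j)$ is symmetric in $i,j$, this quantity is at least $\int\langle\HM_S\alpha,\alpha\rangle\,d\mu$.
\end{lemme}

\begin{proof}
The $\mu$-divergence of the $1$-form $v\mapsto\langle S(v)\alpha,\alpha\rangle$ is
\[
\langle(\dv_\mu S)\alpha,\alpha\rangle+2\sum_i\langle S_i\alpha,D_i\alpha\rangle,
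\]
and its integral vanishes. Expanding the squares gives the identity. In the symmetric case, the part of $(D_i\alpha-S_i\alpha)(e_j)$ that is skew-symmetric in $i,j$ has squared norm $\langle T_S\alpha,\alpha\rangle$.
\end{proof}

\begin{theo}[Generalized Brascamp-Lieb inequality]\label{BL}
Let $S$ be a twist such that $\HM_S$ is positive definite at each point. Then, for all $f\in\CC^1(M)\cap L^2(\mu)$,
\[
\Var_\mu(f)\leq\int_M\langle\HM_S^{-1}df,df\rangle\,d\mu .
\]
In particular, $\rho^*\leq\hat\rho\leq\lambda_1$.
\end{theo}

\begin{proof}
We use H\"ormander's duality argument, as in \cite{ABJ}. For $g\in\CC_c^\infty(M)$, Lemma \ref{key} with $\alpha=dg$ gives $\|Lg\|^2\geq\int\langle\HM_Sdg,dg\rangle\,d\mu$. By the Cauchy-Schwarz inequality,
\[
\Big|\int_M fLg\,d\mu\Big|=\Big|\int_M\langle df,dg\rangle\,d\mu\Big|\leq\Big(\int_M\langle\HM_S^{-1}df,df\rangle\,d\mu\Big)^{1/2}\|Lg\| .
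\]
Since $L$ is essentially self-adjoint and its kernel consists of the constants, the functions $Lg$ are dense among the centred functions of $L^2(\mu)$. Taking the supremum over $g$ concludes.
\end{proof}

By Proposition \ref{compare}, this contains \cite[Theorems 7.2 and 7.3]{Hug}, without their boundedness assumption and with the larger potential $K_B+T_S$.

\section{Construction of twists}\label{S4}

A positive definite symmetric field $h$ defines the twisted metric $\langle h^{-1}\cdot,\cdot\rangle$ on $1$-forms. There is exactly one twist $S$ such that $\nabla-S$ preserves this metric. It is the solution of
\begin{equation}\label{SLD}
\nabla_ih=S_ih+hS_i ,
\end{equation}
and it is smooth because $X\mapsto Xh+hX$ is invertible on symmetric endomorphisms. We call it the \emph{twist of $h$}. In quantum statistics, \eqref{SLD} defines Helstrom's symmetric logarithmic derivative \cite{Hel}. The factor $2$ below was suggested by the comparison between the associated Fisher information and the Wigner-Yanase information \cite{Luo}.

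Vector-valued Schr\"odinger operators have no Perron-Frobenius theory in general. Those acting on symmetric fields by $\sigma\mapsto-L\sigma+\WW\sigma+\sigma\WW$ do have one. This gives the following matrix version of the Allegretto-Piepenbrink theorem (see \cite{LSV} for the scalar one). Symmetric matrix fields and a matrix Kato inequality are also used, for another purpose, in \cite{Mil}.

\begin{theo}\label{construct}
Let $\WW$ be a symmetric field such that
\begin{equation}\label{E4.2}
q(\sigma):=\int_M\big(|\nabla\sigma|^2+2\tr(\sigma\WW\sigma)\big)\,d\mu\geq0
\end{equation}
for all compactly supported symmetric fields $\sigma$. Then there is a positive definite symmetric field $h$ such that
\begin{equation}\label{E4.3}
Lh\leq\WW h+h\WW .
\end{equation}
The twist $S$ of $h$ satisfies $\MM_S\geq\MM-\WW$.
\end{theo}

We first need a lemma on the rank of non-negative solutions. It follows Hamilton's argument \cite{Ham}. A subbundle of $TM$ is called \emph{admissible} if it is parallel and stable under $\WW$.

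\begin{lemme}\label{rank}
Let $E$ be admissible and $\ell\geq0$. Let $h\geq0$ be a symmetric field with range in $E$ such that $Lh=\WW h+h\WW-\ell h$. Then $F=E\cap\ker h$ is an admissible subbundle.
\end{lemme}

\begin{proof}
Let $\phi_j$ be the sum of the $j$ smallest eigenvalues of $h$ on $E$. Fix $x$, choose corresponding orthonormal eigenvectors $v_1,\dots,v_j$, and extend them by parallel translation along the geodesics issued from $x$. Their first derivatives and their Laplacians vanish at $x$. The function $\psi=\sum_m\langle hv_m,v_m\rangle$ satisfies $\psi\geq\phi_j$ near $x$, with equality at $x$, and
\[
L\psi(x)=\sum_m\langle(Lh)v_m,v_m\rangle\leq2|\WW(x)|\,\phi_j(x).
\]
So, locally, $L\phi_j\leq C\phi_j$ in the barrier sense for some constant $C>0$. Apply Calabi's strong maximum principle \cite{Cal} to the operator $L+\partial_s^2$ and the function $\phi_j(x)\cos(\sqrt Cs)$, for $s$ near $0$. It shows that the zero set of $\phi_j$ is open. As $M$ is connected, $F$ has constant rank and is a smooth subbundle.

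Let $v$ be a local section of $F$. Differentiating $hv=0$ gives $(\nabla_ih)v=-h\nabla_iv$ and
\begin{equation}\label{E4.4}
(Lh)v+2\sum_i(\nabla_ih)\nabla_iv+hLv=0 .
\end{equation}
By the equation, $(Lh)v=h\WW v$. The scalar product of \eqref{E4.4} with $v$ therefore reads $-2\sum_i\langle h\nabla_iv,\nabla_iv\rangle=0$. Hence $\nabla_iv\in F$, and $F$ is parallel. The last two terms of \eqref{E4.4} then vanish, so $h\WW v=0$, that is, $\WW v\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{construct}]
We show, by induction on the rank, that every admissible $E$ is the range at each point of a non-negative solution of \eqref{E4.3}. For $E=0$, take $h=0$.

Let $E\neq0$, fix $o\in M$, and let $\Omega_k$ be the open ball of centre $o$ and radius $k$. Minimize $q$ over the symmetric tensors $\sigma$ of class $H^1_0(\Omega_k)$ with range in $E$ and $\|\sigma\|=1$. By Rellich's theorem, the minimum $\ell_k$ is attained. The sequence $\ell_k$ is non-increasing and, by \eqref{E4.2}, has a limit $\ell\geq0$.

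If $A$ and $A'$ are symmetric matrices with orthonormal eigenvectors $u_j$, $u'_m$ and eigenvalues $a_j$, $a'_m$, then
\[
\big|\sqrt{A^2}-\sqrt{A'^2}\big|^2=\sum_{j,m}\big(|a_j|-|a'_m|\big)^2\langle u_j,u'_m\rangle^2\leq|A-A'|^2 .
\]
The map $\sigma\mapsto\sqrt{\sigma^2}$ also commutes with parallel translation. So it preserves $H^1_0$ and does not increase $|\nabla\sigma|$. It leaves $|\sigma|$ and $\tr(\sigma\WW\sigma)=\tr(\WW\sigma^2)$ unchanged. Hence there is a minimizer $h_k\geq0$. Since $E$ is admissible, $h_k$ is a smooth solution in $\Omega_k$ of
\[
Lh_k=\WW h_k+h_k\WW-\ell_kh_k .
\]

Taking the trace gives $|L\tr h_k|\leq C\tr h_k$ on each compact set, with $C$ independent of $k$. By the scalar Harnack inequality \cite[Theorem 8.20]{GT}, we can normalize so that $\tr h_k(o)=1$, and then $|h_k|\leq\tr h_k$ is locally bounded, uniformly in $k$. By interior elliptic estimates, a subsequence converges locally, with all its derivatives, to a non-zero field $h\geq0$ with range in $E$ and $Lh=\WW h+h\WW-\ell h$. In particular $h$ satisfies \eqref{E4.3}. By Lemma \ref{rank}, $F=E\cap\ker h$ is admissible, and its rank is smaller than that of $E$. Adding to $h$ a solution with range $F$ completes the induction. The case $E=TM$ is the first assertion.

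Now let $S$ be the twist of $h$. Taking the divergence of \eqref{SLD}, we get
\[
Lh=(\dv_\mu S)h+h\dv_\mu S+\sum_i\big(S_i^2h+2S_ihS_i+hS_i^2\big).
\]
So the symmetric field $N=\MM_S-\MM+\WW$ satisfies
\[
Nh+hN=\WW h+h\WW-Lh+2\sum_iS_ihS_i\geq0 .
\]
If $Nv=\nu v$ with $v\neq0$, this gives $2\nu\langle hv,v\rangle\geq0$. Hence $N\geq0$.
\end{proof}

We deduce the value of $\rho^*$, up to a factor $2$, whenever $\MM\geq0$. Set
\[
\Lambda=\inf\Big\{\int_M\big(|\nabla\sigma|^2+2\tr(\sigma\MM\sigma)\big)\,d\mu\ :\ \|\sigma\|=1\Big\},
\]
where $\sigma$ runs over the compactly supported symmetric fields.

\begin{corol}\label{manifold}
Assume that $\MM\geq0$. Then $\Lambda/2\leq\rho^*\leq\Lambda$. Moreover, $\rho^*>0$ if and only if $\lambda_1>0$ and no non-zero parallel subbundle of $TM$ is contained in $\ker\MM$.
\end{corol}

\begin{proof}
Theorem \ref{construct} with $\WW=\MM-\frac\Lambda2\id$ gives $\rho^*\geq\Lambda/2$. Lemma \ref{key} with $E=T^*M$ and $\alpha=\sigma$ gives $\rho^*\leq\Lambda$.

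If $\lambda_1=0$, then $\rho^*=0$ by Theorem \ref{BL}. If $P$ is the orthogonal projection onto a non-zero parallel subbundle of $\ker\MM$, the fields $\chi_kP$ show that $\Lambda=0$. Conversely, assume $\lambda_1>0$ and $\Lambda=0$, and let $\sigma_k$ be a minimizing sequence. The Poincar\'e inequality for the function $|\sigma_k|$ shows that it tends to $1$ in $L^2(\mu)$. By Rellich's theorem, a subsequence of $\sigma_k$ converges in $L^2_{\rm loc}$ to a field $\sigma$ with $|\sigma|=1$, $\nabla\sigma=0$ and $\MM\sigma=0$. Its range is a non-zero parallel subbundle of $\ker\MM$.
\end{proof}

\section{Converse: the log-concave case}\label{S5}

In this section and the next, $M=\R^n$, so that $\MM=\nabla^2V$.

\begin{theo}[Converse to the twisted criterion]\label{main}
Assume that $V$ is convex.
\begin{enumerate}
\item There is a positive definite symmetric field whose twist $S$ satisfies
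\[
\MM_S\geq\tfrac12\big(\nabla^2V+\lambda_1\id\big).
\]
In particular, $\lambda_1/2\leq\rho^*\leq\hat\rho\leq\lambda_1$.
\item There is a positive definite symmetric field $h$ such that, for every starting point $x$, every $v\in\R^n$, $t\geq0$ and $f\in\CC_c^\infty(\R^n)$,
\begin{align}
\E\langle h(X_t)W_tv,W_tv\rangle&\leq e^{-\lambda_1t}\langle h(x)v,v\rangle,\label{E5.1}\\
\langle h^{-1}d\BP_tf,d\BP_tf\rangle&\leq e^{-\lambda_1t}\,\BP_t\langle h^{-1}df,df\rangle .\label{E5.2}
\end{align}
\end{enumerate}
\end{theo}

The proof has two ingredients. The first does not use convexity. By Lemma \ref{key}, the pointwise bound $\MM_S\geq K$ implies the Hardy-type inequality
\begin{equation}\label{Hardy}
\EE(\alpha)\geq\int\langle K\alpha,\alpha\rangle\,d\mu\quad\text{for all }\alpha\in\CC_c^\infty(\R^n,\R^n).
\end{equation}
In flat space, one can go halfway back.

\begin{theo}\label{half}
Let $V$ be any smooth potential on $\R^n$ and let $K$ be a symmetric field satisfying \eqref{Hardy}. Then there is a positive definite symmetric field whose twist $S$ satisfies $\MM_S\geq\frac12(\MM+K)$.
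\end{theo}

\begin{proof}
Set $\WW=\frac12(\MM-K)$. Summing \eqref{Hardy} over the columns of a symmetric field $\sigma$ gives \eqref{E4.2}. Theorem \ref{construct} applies.
\end{proof}

The second ingredient is that convexity makes the gap visible on all $1$-forms, exact or not. Comparisons of this kind between Witten Laplacians are classical, see \cite{Joh}. We give a proof, since we assume nothing on the growth of $V$.

\begin{lemme}\label{Hodge}
If $V$ is convex, then \eqref{Hardy} holds with $K=\lambda_1\id$.
\end{lemme}

\begin{proof}
Write $\alpha=\alpha_0+\beta$, where $\alpha_0$ is the orthogonal projection of $\alpha$ onto the closure $G$ of $\{dg:g\in\CC_c^\infty\}$ in $L^2(\mu)$. For $g\in\CC_c^\infty$,
\[
\lambda_1\Big(\int\langle\alpha,dg\rangle\,d\mu\Big)^2=\lambda_1\Big(\int\big(g-\mu(g)\big)\,\delta\alpha\,d\mu\Big)^2\leq\|\delta\alpha\|^2\|dg\|^2 .
\]
Hence $\lambda_1\|\alpha_0\|^2\leq\|\delta\alpha\|^2$.

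We have $\delta\beta=0$ and $d\beta=d\alpha$, so $\beta$ is smooth by ellipticity. Take $\chi_k=\chi(\cdot/k)$, with $\chi\in\CC_c^\infty$ equal to $1$ near $0$. The forms $d(x_i\chi_k)$ are uniformly bounded and tend to $dx_i$. So $dx_i\in G$, and $\int\beta\,d\mu=0$. By convexity and the Poincar\'e inequality for each component,
\[
\EE(\chi_k\beta)\geq\|\nabla(\chi_k\beta)\|^2\geq\lambda_1\Big(\|\chi_k\beta\|^2-\Big|\int\chi_k\beta\,d\mu\Big|^2\Big).
\]
By \eqref{E2.1}, the left-hand side tends to $\|d\alpha\|^2$. Thus $\lambda_1\|\beta\|^2\leq\|d\alpha\|^2$. It remains to add the two bounds and use \eqref{E2.1} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first point follows from Lemma \ref{Hodge} and Theorems \ref{half} and \ref{BL}.

For the second, sum Lemma \ref{Hodge} over the columns of $\sigma$ and use $\MM\geq0$. This gives \eqref{E4.2} for $\WW=\MM-\frac{\lambda_1}2\id$. Theorem \ref{construct} provides $h>0$ with $Lh-\MM h-h\MM\leq-\lambda_1h$. By It\^o's formula, the process
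\[
e^{\lambda_1t}\langle h(X_t)W_tv,W_tv\rangle
\]
is a non-negative local supermartingale, hence a supermartingale. This is \eqref{E5.1}. By \eqref{E2.2} and the Cauchy-Schwarz inequality,
\[
\langle d\BP_tf,v\rangle^2\leq\BP_t\langle h^{-1}df,df\rangle\;e^{-\lambda_1t}\langle hv,v\rangle .
\]
Choosing $v=h^{-1}d\BP_tf$ gives \eqref{E5.2}.
\end{proof}

The KLS conjecture has recently been proved \cite{BK,BKL,SZ}: every log-concave probability satisfies $\lambda_1\geq c/\|\Cov(\mu)\|_{\rm op}$, with $c>0$ universal. Theorem \ref{main} turns this into a pointwise statement. If $V$ is convex and $\mu$ is isotropic, some twist satisfies $\MM_S\geq\frac c2\id$ everywhere, whatever the dimension.

Theorem \ref{main} does not extend to all manifolds with $\MM\geq0$. On a flat torus with constant $V$, Lemma \ref{key} applied to a parallel $1$-form gives $\hat\rho=0<\lambda_1$. In that generality, it has to be replaced by Corollary \ref{manifold}.

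\section{Optimality}\label{S6}

We first show that there is no exact formula of Chen-Wang type, even with the larger potential $\HM_S$. The reason is that Lemma \ref{key} also holds for curved bundles $E$, and curvature can lower the energy.

\begin{theo}\label{notexact}
Let $n\geq2$ and let $V$ be radial, with $\nabla^2V\geq\kappa\id$ for some $\kappa>0$. Then $\hat\rho=\lambda_1$ if and only if $\mu$ is Gaussian.
\end{theo}

\begin{proof}
In the Gaussian case, take $S=0$. Assume now that $\mu$ is not Gaussian. Write $r=|x|$, $\hat x=x/r$ and $P=\hat x\hat x^t$.

\emph{The first eigenfunctions.} By uniform convexity the spectrum of $L$ is discrete, so $\lambda_1$ is an eigenvalue of $-L$. We follow an argument of Klartag \cite{Kla}. By \eqref{E2.1} and the Poincar\'e inequality,
\[
\|Lg\|^2\geq(\lambda_1+\kappa)\|dg\|^2-\lambda_1\Big|\int dg\,d\mu\Big|^2
\]
for $g\in\CC_c^\infty$, hence for all $g$ in the domain of $L$. An eigenfunction satisfies $\|Lf\|^2=\lambda_1\|df\|^2$. So $f\mapsto\int df\,d\mu$ is injective on the eigenspace. This map is $O(n)$-equivariant, hence onto $\R^n$. The preimages of the canonical basis form an equivariant map $F=u(r)\hat x$ with $LF=-\lambda_1F$.

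If $u'=u/r$ everywhere, then $F$ is a non-zero multiple of $x$, and $\nabla V=\lambda_1x$. This is excluded. So we can fix $\chi\in\CC_c^\infty(0,\infty)$, $\chi\geq0$, such that
\[
I=\int\chi(r)\,(u'-u/r)^2r^{-2}\,d\mu>0 .
\]

\emph{The test fields.} Let $G=w(r)\hat x$ be smooth and compactly supported, and let $\eps>0$. Set
\[
a=(1+\eps\chi)w',\qquad b=\frac wr,\qquad c=\frac{\eps\chi}{r(1+\eps\chi)},\qquad\tau_w=\chi w'P,
\]
and $\sigma=aP+b(\id-P)=\nabla G+\eps\tau_w$. We view $\sigma$, through its columns, as a $1$-form with values in the trivial bundle $E=\R^n$. We use the metric connection
\[
D_v\sigma=\partial_v\sigma+c\,\sigma\,(v\hat x^t-\hat xv^t).
\]
Then $D_{\hat x}\sigma=a'P+b'(\id-P)$ and, for $v\perp\hat x$,
\[
D_v\sigma=\Big(\frac{a-b}r+cb\Big)v\hat x^t+\Big(\frac{a-b}r-ca\Big)\hat xv^t .
\]
The symmetry condition of Lemma \ref{key} reduces to $b'=\frac{a-b}r-ca$. It holds because $a(1-cr)=w'$. Comparing $|D\sigma|^2$ with its value for $c=0$, we obtain
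\begin{equation}\label{E6.1}
\hat\rho\,\|\sigma\|^2\leq\EE(\sigma)+(n-1)\int\Big(c^2(a^2+b^2)-\frac{2c}r(a-b)^2\Big)\,d\mu .
\end{equation}
Here $\EE$ is summed over the columns, so that, with the same letter for its polar form,
\[
\EE(\sigma)=\|LG\|^2+2\eps\,\EE(\nabla G,\tau_w)+\eps^2\EE(\tau_w).
\]

\emph{Conclusion.} By essential self-adjointness and averaging over $O(n)$, the map $F$ is a limit of such maps $G$ in the graph norm of $L$, hence also in $H^2_{\rm loc}$. Since $\chi$ has compact support, every term of \eqref{E6.1} passes to the limit. The equations $LF=-\lambda_1F$ and $L^W\nabla F=-\lambda_1\nabla F$ give
\[
\|LF\|^2=\lambda_1\|\nabla F\|^2,\qquad\EE(\nabla F,\tau_u)=\lambda_1\int\langle\nabla F,\tau_u\rangle\,d\mu .
\]
Therefore, as $\eps\to0$,
\[
(\hat\rho-\lambda_1)\|\nabla F+\eps\tau_u\|^2\leq-2(n-1)I\eps+O(\eps^2).
\]
The right-hand side is negative for small $\eps$.
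\end{proof}

Next, the factor $1/2$ of Theorem \ref{half} cannot be improved for any potential. The example rests on the Hardy inequality for a half-integer Aharonov-Bohm flux, due to Laptev and Weidl \cite{LW}.

\begin{theo}\label{sharp}
Let $n\geq2$, let $V$ be any smooth potential on $\R^n$, and let $\vartheta>1/2$. There is a symmetric field $K$ satisfying \eqref{Hardy} such that no twist satisfies $\MM_S\geq(1-\vartheta)\MM+\vartheta K$.
\end{theo}

\begin{proof}
Choose $\eps\in(0,1)$ such that, with $\gamma=(2-\eps)/4$,
\begin{equation}\label{E6.2}
(1+\eps)\big(\eps+\tfrac14\big)<\vartheta\gamma .
\end{equation}
Use cylindrical coordinates $(r,\varphi,z)$, with $z\in\R^{n-2}$. Set $e=(\cos\frac\varphi2,\sin\frac\varphi2,0)$ and $e^\perp=(-\sin\frac\varphi2,\cos\frac\varphi2,0)$. The vector $e$ changes sign after one turn, but $P=ee^t$ is well defined for $r>0$.

Let $\alpha(\varphi)$ be a smooth $2\pi$-periodic vector. Its components $g_1=\langle\alpha,e\rangle$ and $g_2=\langle\alpha,e^\perp\rangle$ are antiperiodic, so $\int g_1'^2\geq\frac14\int g_1^2$ and $\int g_1g_2'=-\int g_1'g_2$ over $[0,2\pi]$. Hence
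\begin{align}
\int|\alpha'|^2&\geq\int\big(g_1'-\tfrac12g_2\big)^2+\big(g_2'+\tfrac12g_1\big)^2
\geq\int g_1'^2+\tfrac14g_1^2-2g_1'g_2\notag\\
&\geq\int(1-\eps)g_1'^2+\tfrac14g_1^2-\eps^{-1}g_2^2
\geq\int\gamma|P\alpha|^2-\eps^{-1}|\alpha-P\alpha|^2 .\label{E6.3}
\end{align}

Take a ball $U$ centred at $0$ and $m>0$ such that $m\leq e^{-V}\leq(1+\eps)m$ on $U$. There is a non-zero function $\psi(r,z)\in\CC_c^\infty(U\cap\{r>0\})$ with
\[
\int|\nabla\psi|^2\,dx\leq\eps\int\psi^2r^{-2}\,dx .
\]
Indeed, take $\psi=\zeta(z)\eta(\log r)$, with $\eta$ slowly varying and supported far to the left. Let $\chi(r,z)\in\CC_c^\infty(U\cap\{r>0\})$ take values in $[0,1]$ and equal $1$ on the support of $\psi$. Define
\[
\WW=m\,e^V\chi\,r^{-2}\big(\eps^{-1}(\id-P)-\gamma P\big),\qquad K=\MM-\WW .
\]
For $\alpha\in\CC_c^\infty(\R^n,\R^n)$, inequality \eqref{E6.3} on each circle gives
\[
\int|\nabla\alpha|^2\,d\mu\geq m\int\chi\,r^{-2}|\partial_\varphi\alpha|^2\,dx\geq-\int\langle\WW\alpha,\alpha\rangle\,d\mu .
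\]
This is \eqref{Hardy}.

Suppose that $\MM_S\geq(1-\vartheta)\MM+\vartheta K=\MM-\vartheta\WW$. Let $E$ be the flat real line bundle over $\{r>0\}$ with holonomy $-1$ around the axis. Then $\alpha=\psi e$ is a $1$-form with values in $E$, and $|D\alpha|^2=|\nabla\psi|^2+\psi^2/(4r^2)$. Lemma \ref{key} gives
\[
0\leq\int\big(|D\alpha|^2+\vartheta\langle\WW\alpha,\alpha\rangle\big)\,d\mu
\leq m\Big((1+\eps)\big(\eps+\tfrac14\big)-\vartheta\gamma\Big)\int\psi^2r^{-2}\,dx,
\]
which contradicts \eqref{E6.2}.
\end{proof}

Finally, the contraction rate of Theorem \ref{main} is optimal among log-concave measures, in every dimension.

\begin{prop}
Let $V=2\sum_i\log\cosh x_i$, up to normalization. If \eqref{E5.1} holds for some $h$ with a rate $\lambda$ in place of $\lambda_1$, then $\lambda\leq\lambda_1$.
\end{prop}

\begin{proof}
The twist $S_i=\tanh(x_i)\,e_ie_i^t$ gives $\MM_S=\id$, so $\lambda_1\geq1$. Take $v=e_1$ and $b=\langle he_1,e_1\rangle>0$. Inequality \eqref{E5.1} remains true if $h$, on its left-hand side, is multiplied by a cut-off function equal to $1$ near $x$. Differentiating at $t=0$ gives $Lb\leq(4\cosh^{-2}x_1-\lambda)b$. The ground state substitution then yields
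\[
\int\big(|dg|^2+(4\cosh^{-2}x_1-\lambda)g^2\big)\,d\mu\geq0
\]
for $g\in\CC_c^\infty(\R^n)$. By cutting off the other variables, this extends to $g=\psi(x_1)\cosh x_1$ with $\psi\in\CC_c^\infty(\R)$. It then reads
\[
\int_\R\big(\psi'^2+(1+2\cosh^{-2}s-\lambda)\psi^2\big)\,ds\geq0 .
\]
Taking $\psi$ slowly varying and supported far from $0$, we get $\lambda\leq1$.
\end{proof}

\section{Examples on radially symmetric surfaces}\label{S7}

Both examples come from \cite[Section 8]{Hug}. Matrices are written in the orthonormal polar frame.

The first is the generalized Cauchy measure of parameter $\beta>1+\sqrt2$. The metric is $dr^2+t^2d\theta^2$ with $t=\tanh r$, and $V=2\gamma\log\cosh r$ up to a constant, with $\gamma=\beta-1$. Then $\MM=2\beta(1-t^2)\id$. The bound of \cite{Hug} is $\lambda_*=2\sqrt{\beta^2-2\beta}$. The exact gap has since been computed by another method \cite{Hug2}, and we use this example only to compare the two criteria.

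\begin{prop}
For this measure, $\rho^*=\lambda_*<\hat\rho$. Thus Theorem \ref{BL} gives a strictly better bound than every twist $B$ of \cite{Hug}.
\end{prop}

\begin{proof}
The field $\xi=\nabla\log\cosh r$ satisfies $|\xi|=t$ and $\nabla\xi=(1-t^2)\id$. For real numbers $y$ and $s$, set
\[
S(v)=(y-s)\langle\xi,v\rangle\id+s\,(v\otimes\xi+\xi\otimes v).
\]
We find
\begin{align*}
\dv_\mu S&=2y(1-t^2)\id-2\gamma t^2\diag(y+s,\,y-s),\\
\textstyle\sum_iS_i^2&=t^2\diag\big((y+s)^2+s^2,\,(y-s)^2+s^2\big),\\
T_S&=t^2\diag\big(0,\,\tfrac12(y-2s)^2\big).
\end{align*}
So $\HM_S$ is bounded from below by the minimum of the three numbers
\[
2(\beta-y),\qquad2\gamma(y+s)-(y+s)^2-s^2,\qquad2\gamma(y-s)-\tfrac12y^2 .
\]
Let $y_0=\beta-\lambda_*/2$, so that $0<y_0<\gamma$. At $(y,s)=(y_0,0)$, we have $\MM_S=\lambda_*\id$. This means that $b=\cosh^{y_0}r$ solves $-Lb+2\beta(1-t^2)b=\lambda_*b$. As $y_0<\gamma$, the function $b$ is in $L^2(\mu)$. Lemma \ref{key} with $E=T^*M$ and $\alpha=\chi_kb\id$ then gives $\rho^*\leq\lambda_*$. Hence $\rho^*=\lambda_*$.

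At $(y_0,0)$, the three numbers equal $\lambda_*$, $\lambda_*$ and $\lambda_*+y_0^2/2$. A small increase of $s$ raises the second one, since $y_0<\gamma$. A much smaller decrease of $y$ then raises the first one. All three now exceed $\lambda_*$.
\end{proof}

The second example is the Ornstein-Uhlenbeck process of the hyperbolic plane, with $V=r^2/2$ up to a constant. Here $\MM=\diag(0,\,r\coth r-1)$ is degenerate at every point. Huguet observes that no scalar twist yields a positive bound, and suggests looking for a matrix one. For the twists of Section \ref{S3}, the answer is positive.

\begin{corol}
For the hyperbolic Ornstein-Uhlenbeck process, there are a twist $S$ and a constant $\rho>0$ such that $\MM_S\geq\rho\id$.
\end{corol}

\begin{proof}
The function $\frac14|\nabla V|^2-\frac12\Delta V=\frac14r^2-\frac12(1+r\coth r)$ tends to $+\infty$. So the spectrum of $L$ is discrete and $\lambda_1>0$. We have $\MM\geq0$ and $\MM\neq0$, and the hyperbolic plane has no parallel line field, because its curvature does not vanish. Corollary \ref{manifold} applies.
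\end{proof}

\end{document}
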